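\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Fully-dynamic Planarity Testing without SPQR Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
As edges are added to and removed from a graph, one would like to know at all times whether it is planar. Holm and Rotenberg showed that this can be done deterministically in amortized $\OO(\log^3 n)$ time per update. We give a short proof of their theorem, with the same bounds for all updates and queries. The proof needs no SPQR trees, heavy paths or canonical embeddings, and one search handles both cut vertices and separation pairs. The amortized bound comes from averaging over all orders of the vertices.
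\end{abstract}

\section{Introduction}

The planarity of a fixed graph can be decided in linear time~\cite{HT74}. When edges are only inserted, Di Battista and Tamassia~\cite{DT96} obtained logarithmic amortized time, and La Poutr\'e~\cite{LP94} inverse-Ackermann time. With deletions as well, the bounds were long polynomial: $\OO(n^{2/3})$ by Galil, Italiano and Sarnak~\cite{GIS99}, and $\OO(\sqrt n)$ by Eppstein, Galil, Italiano and Spencer~\cite{EGIS96}. Holm and Rotenberg~\cite{HR20b} reached amortized $\OO(\log^3 n)$, against a lower bound of $\Omega(\log n)$~\cite{PD04}.

Their algorithm keeps one embedding in an earlier data structure of theirs~\cite{HR17}. It leaves the embedding alone when an edge is deleted, and makes room for a new edge by local changes called \emph{flips}. Their proof, the only one we know of, has two long parts. The number of flips is bounded by measuring the distance to a class of good embeddings, in the spirit of Brodal and Fagerberg~\cite{BF99}. This rests on the biased heavy path decompositions of pre-split BC and SPQR trees built in a companion paper~\cite{HR20a}. The flips are found by thirteen algorithms, whose cases depend on the types of SPQR nodes and on how fundamental cycles pass through them.

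In this paper we keep the lazy strategy and the data structure of~\cite{HR17}, and replace both parts. No result of~\cite{HR20a} or~\cite{HR20b} is used.

For the analysis, we list the vertices in some order. Each vertex counts the small separators, no two on a common face, that cut it off from its predecessors. The potential is the total count, averaged over all orders. If $u$ and $v$ come first, an operation on the edge $uv$ affects only the term of $v$, and that term measures the cost of the operation. Moving $u$ and $v$ to the front of a random order changes the total by $\OO(\log n)$ in expectation.

For the algorithm, we show that the next separator to flip at can be reached from the previous one by a constant number of queries to the data structure. We therefore ask all queries up to a constant depth and test what comes out. This gives a large constant factor, which we do not try to reduce.

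Several ideas are borrowed. Flipping as far ahead as possible, and finding a face as a meet in the dual tree, are from~\cite{HR17,HR20b}. The order on minimal separators goes back to Escalante~\cite{Esc72}, and Lemma~\ref{lem:next} is in essence part of the description of insertable edges in~\cite{DT96}. The random order is handled by backwards analysis~\cite{Sei93}, as for treaps~\cite{SA96}. Lemma~\ref{lem:four} is an anti-isolation lemma, of a kind known from the theory of important separators~\cite{PW18,HSW25}; see~\cite{Iso26} for a related bound. Section~\ref{sec:general} follows the reduction of~\cite{EGIS96} as extended in~\cite{HR20b}.

\subsection{Maintaining planarity and an embedding}

Graphs are simple and have $n$ vertices, and a dynamic graph starts without edges. An \emph{embedding} gives each vertex a \emph{rotation}, a cyclic order of its edges. The \emph{neighbors} of an edge are the edges next to it in the rotations of its ends. A \emph{compatibility query} asks whether a given edge can be added without violating planarity.

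\paragraph{Results.} We prove the two main theorems of~\cite{HR20b}.

\begin{theorem}\label{thm:general}
A deterministic data structure maintains an arbitrary graph under edge insertions, edge deletions and compatibility queries in amortized $\OO(\log^3 n)$ time each. It reports whether the graph is planar in worst case $\OO(1)$ time, and whether the component of a given vertex is planar in worst case $\OO(\log n/\log\log n)$ time. It implicitly keeps an embedding that is planar on every planar component, and reports the neighbors of an edge in $\OO(\log^2 n)$ time.
\end{theorem}

This is deduced from the case in which edges that violate planarity are rejected.

\begin{theorem}\label{thm:planar}
A deterministic data structure maintains a planar embedding of a planar graph under attempted edge insertions and compatibility queries in amortized $\OO(\log^3 n)$ time each. Edge deletions and neighbor queries take worst case $\OO(\log^2 n)$ time.
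\end{theorem}

\subsection{Article outline}

Section~\ref{sec:prelim} states the data structure we cite and introduces \emph{gates}, the separators at which we flip. Section~\ref{sec:count} bounds the number of flips, assuming a potential function whose construction is postponed to Section~\ref{sec:potential}. Section~\ref{sec:alg} gives the algorithm and proves Theorem~\ref{thm:planar}. Section~\ref{sec:general} proves Theorem~\ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Faces.} We write $G$ for a planar graph and $H$ for its current embedding. Each component is drawn on its own sphere. A \emph{corner} is a gap between consecutive edges in a rotation. A face \emph{contains} the vertices of its boundary walk. A face or an edge \emph{touches} a vertex set if it contains a vertex of that set. Vertices or vertex sets are \emph{cofacial} if a single face contains them all. For a vertex set $A$, let $N(A)$ be the set of its neighbors outside $A$, and let $G_A$ be the subgraph formed by the edges that touch $A$.

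We use two standard facts. A cycle that \emph{separates} two faces, that is, has them on opposite sides, passes through all their common vertices. And by the duality of bonds and cycles, if the vertices of a connected plane graph are split into two connected sets, then each boundary walk crosses between the sets either twice or not at all.

\paragraph{Trees and cotrees.} Let $T$ be a spanning tree of a component. The remaining edges form a spanning tree $T^*$ of the dual graph. In either tree, $x\cdots y$ is the path from $x$ to $y$, and the \emph{meet} of three nodes is the node common to the three paths between them.

An edge $d$ of $T^*$ closes a \emph{fundamental cycle} $C_d$ with $T$. This cycle separates faces $f$ and $g$ exactly when $d$ is on $f\cdots g$. An edge $e$ of $T$ closes a dual cycle $Z_e$ with $T^*$. It consists of the edges and faces that touch both components of $T-e$. Thus $d\in Z_e$ if and only if $e\in C_d$. The \emph{projection} of a node on a tree path is its meet with the ends of the path. Projections on $C_d$ and $Z_e$ are projections on the paths $C_d-d$ and $Z_e-e$.

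\begin{theorem}[Holm and Rotenberg {\cite[Section 2]{HR17}}]\label{thm:box}
A deterministic data structure maintains a plane graph, with trees $T$ and $T^*$ for each component, in worst case $\OO(\log^2 n)$ time per operation. The updates are:
\begin{itemize}
\item delete an edge, cut a vertex in two at two of its corners, or reflect a component;
\item given two corners in the same face or in different components, insert an edge between them, or join their vertices there.
\end{itemize}
The queries return the neighbors of an edge; whether two vertices are connected; a corner of a given vertex in a given face, if any; corners of two given vertices in a common face, if any \textup{(\textsc{linkable})}; and
\begin{enumerate}[label=\textup{(Q\arabic*)},leftmargin=3.5em]
\item the two ends and the two faces of an edge;
\item in $T$ or $T^*$, the first edge of $x\cdots y$, and the meet of three nodes;
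\item for faces $f,g$, an edge $d$ on $f\cdots g$ and a vertex $q\in C_d$, the next vertex after $q$ in each direction along $C_d$ that lies on both $f$ and $g$, if any.
\end{enumerate}
\end{theorem}

Queries (Q1) and (Q2) are ordinary top tree operations. Query (Q3) is the mark-and-search routine behind \textsc{linkable}, with the two trees exchanged and with each cluster keeping the match nearest to each of its ends. The procedure \textsc{choose-best-flip} of~\cite{HR20b} uses it in the same form.

\paragraph{Gates.} Fix distinct vertices $u,v$ in the same component, and ignore the other components. A component $A$ of $G-X$ is \emph{full} if $N(A)=X$.

\begin{definition}
A \emph{proper $u$--$v$ gate} is a set $X$ of at most two vertices such that $u$ and $v$ lie in different full components of $G-X$. Equivalently, it is a minimal $u$--$v$ separator of size at most two. The sets $\{u\}$ and $\{v\}$ also count as gates. The \emph{sides} $U(X)$ and $W(X)$ of a gate are the components of $u$ and of $v$ in $G-X$, where $U(\{u\})=W(\{v\})=\emptyset$. We write $X\preceq Y$ if $Y\subseteq X\cup W(X)$, and say that $Y$ is \emph{beyond} $X$ if $X\prec Y$.
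\end{definition}

No gate contains another. If $X\prec Y$, then $U(X)\cup(X\setminus Y)$ is connected, contains $u$ and avoids $Y$, so it lies in $U(Y)$. In particular $X\subseteq Y\cup U(Y)$, and the symmetric argument gives $W(Y)\cup(Y\setminus X)\subseteq W(X)$. Hence $\preceq$ is a partial order, with least element $\{u\}$ and greatest element $\{v\}$.

\begin{lemma}\label{lem:arc}
Let $X$ be a proper gate with sides $U$ and $W$, in either order.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some simple closed curve meets the graph exactly in $X$ and separates $U$ from $W$. Some face contains $X$ and touches $U$.
\item Let $f$ be a face that touches $W$, and that touches $U$ or contains $X$. Then the visits of its boundary walk to $W$ are consecutive, and the vertices just before and just after them make up $X$. We call this subwalk, with its ends, the \emph{arc} of $f$ through $W$.
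\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $W$ lies in one face of $G_U$. No vertex of $X$ is a cut vertex of $G_U$, so the boundary of this face visits each of them exactly once. The other edges of $G$ meet $G_U$ only in $X$. Take a curve in this face that runs close to the boundary and passes through $X$. The faces of $H$ that it uses contain $X$ and touch $U$.

(b) Both $W$ and its complement are connected, so the visits are consecutive. Suppose that $X=\{s,t\}$ and that the arc starts and ends at $s$. Let $A$ be the component of $G-s$ containing $U\cup\{t\}\cup W$. The walk enters $A$ once for the arc, and again to reach $U$ or $t$. This is impossible, since $A$ and its complement are connected.
\end{proof}

Part (b) has two immediate consequences.

\begin{corollary}\label{cor:between}
A face that touches both sides of a proper gate contains that gate. In particular, if $X\prec Y\prec Z$, then a face containing $X\cup Z$ contains $Y$.
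\end{corollary}

\begin{corollary}\label{cor:local}
Let $X\prec Y$ with $X$ proper. Whether $X$ and $Y$ are cofacial depends only on the rotations at the vertices of $W(X)$, and does not change if all of these are reversed.
\end{corollary}

\section{Counting the flips of the lazy algorithm}\label{sec:count}

\begin{definition}
A \emph{chain} is a sequence of $u$--$v$ gates $\{u\}=S_0\prec S_1\prec\dots\prec S_k$ in which consecutive gates are cofacial. It is \emph{complete} if $S_k=\{v\}$. A \emph{successor} of a gate $S$ is a maximal gate among those that are beyond $S$ and cofacial with $S$. The chain is \emph{greedy} if each $S_{i+1}$ is a successor of $S_i$.
\end{definition}

\begin{definition}
A \emph{flip} at a proper gate $X$ is a change of planar embedding that, for each component of $G-X$, either keeps or reverses all the rotations at its vertices. To \emph{straighten} $(u,v)$ is to take a complete greedy chain in the current embedding and make $u$ and $v$ cofacial by flips at its proper gates.
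\end{definition}

Let $\kappa_H(u,v)$ be the largest number of proper $u$--$v$ gates no two of which are cofacial in $H$. It is $0$ if $u$ and $v$ are not connected. By Corollary~\ref{cor:between}, it is at most $1$ if they are cofacial.

\begin{observation}\label{obs:length}
Let $S_0,\dots,S_k$ be a chain with $k\ge1$, and let $v'\in S_k\setminus S_{k-1}$. Then $S_0,\dots,S_{k-1},\{v'\}$ is a complete chain of $u$--$v'$ gates. If no $S_{i-1}$ is cofacial with $S_{i+1}$, then $k\le 2\kappa_H(u,v')+1$.
\end{observation}
\begin{proof}
We have $v'\in W(S_i)$ for all $i<k$, which gives the first claim. For the second, Corollary~\ref{cor:between} shows that no two of the gates $S_i$ with odd $i<k$ are cofacial.
\end{proof}

The following lemma is proved in Section~\ref{sec:potential}.

\begin{lemma}\label{lem:potential}
There is a function $\Phi\ge0$ on plane graphs, equal to $0$ on the graph without edges, with these properties.
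\begin{enumerate}[label=\textup{(\alph*)}]
\item For every edge $e$ of $H$, we have $|\Phi(H)-\Phi(H-e)|=\OO(\log n)$.
\item If straightening $(u,v)$ turns $H$ into $H'$, then $\Phi(H')\le\Phi(H)-\kappa_H(u,v)+\OO(\log n)$.
\end{enumerate}
\end{lemma}

Summing the changes in $\Phi$ gives the amortized bound.

\begin{corollary}\label{cor:amortized}
Start without edges and perform $m$ operations. Let each be a straightening, or an insertion or deletion that keeps the embedding planar and otherwise unchanged. Then the values $\kappa_H(u,v)$, taken just before each straightening, sum to $\OO(m\log n)$.
\end{corollary}

\section{A Greedy Gate-Finding Algorithm}\label{sec:alg}

\subsection{Algorithm overview}

Given $u$ and $v$ in the same component, Algorithm~\ref{alg:main} first builds a chain without changing the embedding. If the chain is complete, it flips along it. Otherwise $G+uv$ is not planar, and it straightens the part that it has explored, so that the potential pays for the search.

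\begin{algorithm}[htb]
\caption{}\label{alg:main}
\begin{algorithmic}[1]
\Function{chain}{$u,v$}
  \State $S_0\gets\{u\}$; $k\gets0$
  \While{$S_k\ne\{v\}$}
    \State $\mathcal X\gets$ the gates $X\subseteq\textsc{candidates}(S_k)$ that are beyond $S_k$ and cofacial with $S_k$
    \If{$\mathcal X=\emptyset$} \textbf{break} \EndIf
    \State $X\gets$ a maximal element of $\mathcal X$
    \If{$k\ge1$ and $X$ is cofacial with $S_{k-1}$} \textbf{break}\label{line:stop} \EndIf
    \State $k\gets k+1$; $S_k\gets X$
  \EndWhile
  \State \Return $S_0,\dots,S_k$
\EndFunction
\Statex
\Function{make-cofacial}{$u,v$}
  \State $S_0,\dots,S_k\gets\textsc{chain}(u,v)$
  \If{$S_k=\{v\}$} flip along $S_0,\dots,S_k$ and \Return ``yes'' \EndIf
  \If{$k\ge1$} choose $v'\in S_k\setminus S_{k-1}$ and flip along $\textsc{chain}(u,v')$ \EndIf
  \State \Return ``no''
\EndFunction
\end{algorithmic}
\end{algorithm}

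We show in turn that successors exist when $G+uv$ is planar, that \textsc{candidates} finds them, and how the tests and flips are carried out.

\subsection{Successors exist}

Recall that a \emph{bridge} of a cycle $C$ is a chord of $C$, or a component of the graph minus $C$ together with its edges to $C$. Its vertices on $C$ are its \emph{attachments}. Two bridges drawn on the same side of $C$ \emph{avoid} each other: all attachments of one lie on the path of $C$ between two consecutive attachments of the other~\cite[Section 10.4]{BM08}.

\begin{lemma}\label{lem:next}
If $G+uv$ is planar, then in every planar embedding $H$ of $G$, every gate $X\ne\{v\}$ is cofacial with a gate beyond it.
\end{lemma}
\begin{proof}
The one-vertex gates are $u$, $v$ and the cut vertices between them. Consecutive ones share a block, and the two-vertex gates are the pairs that separate them within such a block. Choose consecutive ones $a,b$, in a block $B$, with $\{a\}\preceq X\prec\{b\}$. Let $Y$ be minimal with $X\prec Y\preceq\{b\}$. The rest of $G$ hangs from $B$ at single vertices, so it suffices to find a face of $B$, as embedded in $H$, that contains $X\cup Y$. This is clear if $B$ is an edge, so suppose it is not.

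In some embedding of $G$, a face contains $u$ and $v$, and therefore $a$ and $b$. It gives a facial cycle $C$ of $B$ through $a$ and $b$, so any two bridges of $C$ in $B$ avoid each other. Each of $X$ and $Y$ meets each of the two $a$--$b$ paths of $C$ once. They divide $C$ into four \emph{segments}, some of which may be single vertices: a back segment through $a$, a front segment through $b$, and a left and a right segment from $X$ to $Y$.

Call a bridge a \emph{rung} if no segment holds all its attachments. A bridge attached to the interior of the back segment lies in $U(X)\cup X$, so it is not a rung. The same holds at the front. Hence rungs attach only to the left and right segments.

Suppose there are two rungs. Then two attachments $x,y$ of one of them, say $J$, split $C$ into a path holding the attachments of $J$ and a path holding those of the other rung. No segment contains both $x$ and $y$, as it would contain one of these paths. So one is on the left segment and the other on the right, neither is $a$ or $b$, and $\{x,y\}$ is neither $X$ nor $Y$. No bridge attaches to the interiors of both paths, since all other bridges avoid $J$. Thus $\{x,y\}$ is a gate with $X\prec\{x,y\}\prec Y$, contrary to the choice of $Y$.

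So in $H$, one side of $C$ has no rung. Add the bridges on that side one at a time. Each attaches within a single segment, so some face keeps containing $X\cup Y$.
\end{proof}

\subsection{\textsc{candidates}}

The function $\textsc{candidates}(S)$ starts from the vertices of $S\cup\{u,v\}$. In each of a constant number of rounds, it applies (Q1)--(Q3) in every possible way to the vertices, edges and faces obtained so far. It returns the vertices obtained. There are $\OO(1)$ of them, and the time is $\OO(\log^2 n)$.

We call an object \emph{known} if it is obtained within a bounded number of rounds. Every argument below uses a bounded number of queries, so one absolute constant suffices for the number of rounds. The projection of a known node on a known cycle $C_d$ or $Z_e$ is known, and so are the edges of the cycle at that projection. Fix known faces $f_u$ and $f_v$ containing $u$ and $v$.

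\begin{lemma}\label{lem:three}
Let $e\ne e'$ be known edges of $T$. A face $g$ that touches all three components of $T-e-e'$ is known. In particular, a face containing three known vertices is known.
\end{lemma}
\begin{proof}
The face $g$ is on both $Z_e$ and $Z_{e'}$. It has an edge $d$ leaving the middle component, say with $d\in Z_{e'}$ and $d\notin Z_e$. If $d=e'$, we are done. Otherwise follow the path $Z_{e'}-e'$ from $g$ through $d$ to its end, a face of $e'$. As $d\notin Z_e$, the projection of that face on $Z_e$ is $g$.

Given three vertices, let $e,e'$ be the first edges from their meet towards two of them that differ from the meet.
\end{proof}

Call a gate \emph{located} if it is a single known vertex, or a pair $\{s,t\}$ such that some edge of $s\cdots t$ is known.

\begin{lemma}\label{lem:locate}
Let $X$ be a gate contained in a face $g$.
\begin{enumerate}[label=\textup{(\alph*)}]
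\item Let $w\in\{u,v\}$. If a cycle $C$ separates $g$ from $f_w$ and has an edge that does not touch $w$'s side of $X$, then $C$ contains $X$.
\item If $g\in Z_e$ for a known edge $e$ of $T$, then $g$ is known or a known fundamental cycle contains $X$.
\item If a known fundamental cycle contains $X$, then $X$ is located.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $X=\{w\}$, then $w$ is common to the two faces. Otherwise let $A$ be $w$'s side, and suppose $C$ misses some $x\in X$. Then $C-X$ is connected and has a vertex outside $A$, so it avoids $A$. The connected set $A\cup\{x\}$ avoids $C$ and touches both faces, a contradiction.

(b) Choose $w\in\{u,v\}$ whose side is not touched by $e$, and project $f_w$ on $Z_e$. If the projection is not $g$, let $d$ be the first edge from it towards $g$. This edge is on $Z_e$, so it is known and $e\in C_d$. It is also on $f_w\cdots g$, so (a) applies to $C_d$.

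(c) We may assume that $X$ is proper. Let $C$ be the cycle, and let $R\subseteq C$ be the tree path between the vertices of $X$, a single vertex if $|X|=1$. The vertices of $C-R$ lie in at most one component of $G-X$, so they avoid the side of some $w\in\{u,v\}$. The projection of $w$ on $C$ is in that side or in $X$, so it is on $R$. If $|X|=2$, one of the two edges of $C$ there is on $R$.
\end{proof}

\begin{lemma}\label{lem:face}
Let $X\prec Y$ be gates contained in a face $g$. Suppose that the vertices of $X$ are known, or that a known face $f$ contains $X$ but not $Y$. Then $g$ is known, or $X$ and $Y$ are both single known vertices.
\end{lemma}
\begin{proof}
We may assume that none of the faces obtained below is $g$. If $f$ is given, it neither contains $v$ nor touches $W(Y)$. This is clear for $Y=\{v\}$, and otherwise follows from Corollary~\ref{cor:between}, since $f$ touches $U(Y)$.

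\emph{Step 1: both gates are located.} If $X$ is known, it is located. Otherwise let $d$ be the first edge of $f\cdots f_v$. If $C_d$ separates $f$ from $g$, it contains $X$. If not, it separates $g$ from $f_v$. As $d$ does not touch $W(Y)$, it then contains $Y$ by Lemma~\ref{lem:locate}(a). So one of the gates is located, by Lemma~\ref{lem:locate}(c).

This gives a known edge $e$ of $T$ with $g\in Z_e$. For a located pair, take its known edge. For a single vertex, take the first edge from $X$ towards $v$, or from $Y$ towards $u$; that tree path goes on to meet the other gate. By Lemma~\ref{lem:locate}(b) and (c), each of $X$ and $Y$ now lies on a known fundamental cycle and is located. If both are single vertices, we are done. Otherwise we find two edges for Lemma~\ref{lem:three}.

\emph{Step 2: a pair $\{s,t\}$ and a vertex $x$.} Let $e$ be the known edge of $s\cdots t$. If $x$ is not on $s\cdots t$, take $e$ and the first edge from $x$ towards $e$. If it is, take the two edges at $x$ of the known fundamental cycle through $s$ and $t$. In both cases $s$, $t$ and $x$ end up in different components.

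\emph{Step 3: two pairs.} Let $X=\{s,t\}$ and $Y=\{s',t'\}$, with known edges $e$ on $s\cdots t$ and $e'$ on $s'\cdots t'$. If $e$ is not on $s'\cdots t'$, take $e$ and $e'$. Otherwise choose the names so that $T-e$ has components $T_1\ni s,s'$ and $T_2\ni t,t'$, with $t\ne t'$. Then $t\in U(Y)$, and it suffices to find an edge of $t\cdots t'$ to use with $e$.

Each $T_i$ has just one vertex of $Y$, so a path in $T_i$ with both ends outside $W(Y)$ avoids $W(Y)$. For a face $h$ on $Z_e$, let $C^h$ be the cycle formed by the two edges of $Z_e$ at $h$ and the paths joining their ends in $T_1$ and in $T_2$. It separates $h$ from all other faces and edges of $Z_e$.

First, there is a path $P$ in $T_2$ that has known ends, contains $t$ and avoids $W(Y)$. If $X$ is known, take $P=t$. Otherwise $f$ and $g$ are distinct faces of $Z_e$, so $C^f$ separates them and passes through $t$. Let $P$ be its part in $T_2$. The ends of $P$ are on $f$, and so outside $W(Y)$.

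Second, some $z\in T_2\cap(W(Y)\cup\{t'\})$ is known. Let $h$ be the projection of $f_v$ on $Z_e$. If one of the two edges of $Z_e$ at $h$ touches $W(Y)$, let $z$ be its end in $T_2$. Suppose neither does. Then $C^h$ avoids $W(Y)$, which therefore lies on the same side as $f_v$ and $h$. But an $s'$--$t'$ path through $W(Y)$ uses an edge of $Z_e$. That edge touches $W(Y)$ and lies on the other side of $C^h$, a contradiction.

The path $z\cdots t$ stays in $W(Y)$ until it reaches $t'$. So the projection of $z$ on $P$ lies on $t'\cdots t$. Among the first edges from this projection towards $z$ and towards the ends of $P$, one is on $t\cdots t'$.
\end{proof}

\begin{lemma}\label{lem:candidates}
If $G+uv$ is planar, then $\textsc{candidates}(S)$ includes every successor $X$ of $S$.
\end{lemma}
\begin{proof}
We may assume $X\ne\{v\}$. Let $f$ be a face containing $S\cup X$. Since $X$ is a successor, $f$ contains no gate beyond $X$, and in particular does not contain $v$. By Lemma~\ref{lem:next}, some face $g$ contains $X$ and a gate $Y\succ X$. Apply Lemma~\ref{lem:face} to $S\prec X$, and then to $X\prec Y$. Either $X$ is known, or both $f$ and $g$ are. In the latter case let $d$ be the first edge of $f\cdots g$. The cycle $C_d$ passes through all common vertices of $f$ and $g$. If $|X|=1$, Lemma~\ref{lem:locate}(c) finishes the proof.

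Let $|X|=2$. Join a point in $f$ and a point in $g$ to every common vertex. This divides the sphere into regions. Each has two common vertices on its boundary, and contains one of the paths into which the common vertices divide $C_d$. Let $x,x'$ bound the region of $v$, and let $A$ be the component of $v$ in $G-\{x,x'\}$.

The set $A$ lies inside the region, so it avoids $X$, and $A\subseteq W(X)$. Hence $N(A)\subseteq\{x,x'\}$ lies in $X\cup W(X)$ and separates $u$ from $v$. It thus includes a gate $X'\succeq X$, which is contained in $f$. So $X'=X$, and $X=\{x,x'\}$. The projection $q$ of $v$ on $C_d$ lies on the path of this region. Therefore $x$ and $x'$ are among $q$ and the two answers to (Q3).
\end{proof}

\subsection{Testing and flipping}

\begin{lemma}\label{lem:tests}
In $\OO(\log^2 n)$ time we can
\begin{enumerate}[label=\textup{(\alph*)}]
\item find a face containing a given set of at most four vertices, if there is one;
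\item decide whether a set $X$ of at most two vertices separates given connected vertices $x,y\notin X$. If it does so minimally, we also find the corners of a simple closed curve that meets the graph exactly in $X$ and separates $x$ from $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For two vertices, use \textsc{linkable}. For more, the proof of Lemma~\ref{lem:three} gives $\OO(1)$ possible faces, and we check each.

(b) The tree path $x\cdots y$ divides the corners of each of its inner vertices into two \emph{classes}, left and right. Any other vertex has one class. By a cut and an insertion, we can temporarily expand a vertex into an edge so that one end carries exactly one class. So \textsc{linkable} finds a face shared by two given classes, if there is one.

A single vertex separates $x$ from $y$ if and only if it has two classes that share a face. If neither vertex of a pair does so, then the pair separates if and only if some class of one vertex shares a face with each of two classes of the other. Indeed, such faces give a simple closed curve through $X$ that crosses $x\cdots y$ exactly once. Conversely, the curve of Lemma~\ref{lem:arc}(a) crosses $x\cdots y$ an odd number of times, hence exactly once, and it gives such faces.
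\end{proof}

With (b) we can recognize gates and compare them under $\preceq$. Each iteration of \textsc{chain} therefore takes $\OO(\log^2 n)$ time. The next lemma defines what it means to \emph{flip along} a chain.

\begin{lemma}\label{lem:flip}
Given a complete chain $S_0,\dots,S_k$, we can make $u$ and $v$ cofacial in $\OO(k\log^2 n)$ time, by one flip at each of $S_1,\dots,S_{k-1}$. In particular, $G+uv$ is planar.
\end{lemma}
\begin{proof}
Let $1\le i<k$, and suppose that a face $f$ contains $\{u\}\cup S_i$ and a face $g$ contains $S_i\cup S_{i+1}$. This holds for $i=1$. The arc $\alpha$ of $f$ through $U(S_i)$ contains $u$, and the arc $\beta$ of $g$ through $W(S_i)$ contains $S_{i+1}$. Find $f$ and $g$, and note a corner of $\alpha$ at $u$ and a corner of $\beta$ at a vertex of $S_{i+1}\setminus S_i$.

Cut the vertices of $S_i$ along the curve from Lemma~\ref{lem:tests}(b). This leaves connected plane graphs $H_u\ni u$ and $H_v\ni v$, each with a copy of $S_i$. The arcs still lie on the faces of the two noted corners. Choose a corner of each vertex of $S_i$ in each of these faces, and join the copies there.

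If $|S_i|=1$, the two faces merge. If $|S_i|=2$, the chosen corners split each boundary walk into two halves, and each arc lies in one half. The joins pair up the halves into two faces, and reflecting $H_u$ beforehand gives the other pairing. We try both and keep one in which $u$ is cofacial with $S_{i+1}$.

This is a flip at $S_i$ that keeps the rotations in $W(S_i)$. By Corollary~\ref{cor:local}, later consecutive gates remain cofacial, so we can go on with $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Theorem~\ref{thm:box} handles deletions, neighbor queries, and edges between different components. For any other insertion or compatibility query, call $\textsc{make-cofacial}(u,v)$. An insertion answered ``yes'' is completed using \textsc{linkable}.

Suppose $G+uv$ is planar. By Lemmas~\ref{lem:next} and~\ref{lem:candidates}, the family $\mathcal X$ is nonempty and contains all successors of $S_k$, so its maximal elements are successors. Line~\ref{line:stop} never stops the loop, because $S_k$ is a successor of $S_{k-1}$. So \textsc{chain} returns a complete greedy chain, and we straighten $(u,v)$ and answer ``yes''.

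Suppose $G+uv$ is not planar. By Lemma~\ref{lem:flip} the chain is not complete, and we answer ``no''. If $k\ge1$, then $G+uv'$ is planar by Observation~\ref{obs:length} and Lemma~\ref{lem:flip}. So the second chain is complete and greedy, and we straighten $(u,v')$.

A call with $k=0$ takes $\OO(\log^2 n)$ time. Any other call straightens one pair $(u,v')$, where $v'=v$ if the answer is ``yes''. By line~\ref{line:stop} and Observation~\ref{obs:length}, each of its at most two chains has at most $2\kappa_H(u,v')+1$ steps. The call thus takes $\OO((\kappa_H(u,v')+1)\log^2 n)$ time. By Corollary~\ref{cor:amortized}, any $m$ operations take $\OO(m\log^3 n)$ time.
\end{proof}

\section{Handling non-planar graphs}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We keep a planar subgraph in the structure of Theorem~\ref{thm:planar}, and call the other edges \emph{deferred}. The invariant is that a component of the whole graph has a deferred edge if and only if it is not planar.

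A new edge is offered to the planar subgraph, and is deferred if rejected. A rejection proves that the component of the edge is not planar. After a deletion, we visit the one or two components containing the ends of the deleted edge. In each, we offer deferred edges until one is rejected or none is left. This restores the invariant. Each inserted edge is accepted at most once, and each update causes at most two rejections. So there are amortized $\OO(1)$ offers per update.

To find deferred edges, maintain a spanning forest of the whole graph by the deterministic algorithm of Holm, de Lichtenberg and Thorup~\cite{HLT01}. It takes amortized $\OO(\log^2 n)$ time and changes $\OO(1)$ forest edges per update. As in~\cite{HK99,HLT01}, store the Euler tour of each tree in a B-tree of degree $\Theta(\log n)$. Each vertex has one designated leaf, with a list of its deferred edges. Each node has a bit telling whether there is a nonempty list below it. Linking, cutting, updating the bits and finding a deferred edge take $\OO(\log^2 n)$ time. The bit at the root tells whether the component is planar, and is reached from a vertex in worst case $\OO(\log n/\log\log n)$ time. A counter of the deferred edges tells whether the whole graph is planar.

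Adding an edge $uv$ gives a planar component exactly when the components of $u$ and $v$ have no deferred edges and $uv$ is compatible with the planar subgraph. It gives a planar graph exactly when, in addition, the counter is zero. For the embedding, take the rotation of each vertex in the planar subgraph, and place its list of deferred edges after a designated edge of that rotation, if there is one. This is planar on planar components, and neighbors are found in $\OO(\log^2 n)$ time.
\end{proof}

\section{Defining the potential}\label{sec:potential}

It remains to prove Lemma~\ref{lem:potential}. Nothing in this section is computed by the algorithm.

\subsection{Gates between a vertex and a set}

Let $K$ be a vertex set and let $y\notin K$. We write $K+y$ for $K\cup\{y\}$, and $W_y(X)$ for the component of $y$ in $G-X$.

\begin{definition}
Let $\GG(y;K)$ consist of the sets $X$ such that $W_y(X)$ avoids $K$ and $X$ is a proper $p$--$y$ gate for some $p\in K$. Any such $p$ is an \emph{anchor} of $X$. A \emph{packing} is a family of gates no two of which are cofacial. Let $\psi(y;K)$ be the largest size of a packing in $\GG(y;K)$.
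\end{definition}

Thus $\psi(u;\emptyset)=0$ and $\psi(v;\{u\})=\kappa_H(u,v)$.

\begin{lemma}\label{lem:nest}
Let $X\ne X'$ be in $\GG(y;K)$, and put $W=W_y(X)$ and $W'=W_y(X')$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $W'\subseteq W$, then every anchor $p$ of $X$ is an anchor of $X'$, and $X\prec X'$ as $p$--$y$ gates.
\item If neither of $W,W'$ includes the other, then every face containing $X$ contains $X'$. In particular, $X$ and $X'$ are cofacial.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $W\not\subseteq W'$, so $X'$ meets $W$. Let $U'$ be the component of $G-X'$ containing some anchor of $X'$. It is adjacent to a vertex of $W$ and contains a vertex outside $W$, so it contains some $x\in X$.

In case (a) we have $X'\subseteq X\cup W$. The component of $p$ in $G-X$ therefore avoids $X'$. It is adjacent to $x$, so $p\in U'$. In case (b), $X$ also meets $W'$, by symmetry, and Corollary~\ref{cor:between} applies.
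\end{proof}

\begin{lemma}\label{lem:merge}
Let $\mathcal A,\mathcal B$ be packings in $\GG(y;K)$ such that $W_y(A)\not\subseteq W_y(B)$ for all $A\in\mathcal A$ and $B\in\mathcal B$. Then $\psi(y;K)\ge|\mathcal A|+|\mathcal B|-2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:nest}(b), we can list $\mathcal A$ so that $W_y(A_1)\supset\dots\supset W_y(A_r)$. We may assume $r\ge3$. Let $B\in\mathcal B$. If $W_y(B)\not\subseteq W_y(A_{r-1})$, then Lemma~\ref{lem:nest}(b) puts both $A_{r-1}$ and $A_r$ on any face containing $B$, which is impossible. So for $i\le r-2$, Lemma~\ref{lem:nest}(a) gives $A_i\prec A_{r-1}\prec B$ for a common anchor. By Corollary~\ref{cor:between}, $A_i$ and $B$ are not cofacial. Hence $\{A_1,\dots,A_{r-2}\}\cup\mathcal B$ is a packing.
\end{proof}

The order in which two vertices join $K$ now matters only up to a constant.

\begin{lemma}\label{lem:exchange}
For distinct $x,y\notin K$, the sums $\psi(y;K)+\psi(x;K+y)$ and $\psi(x;K)+\psi(y;K+x)$ differ by at most $4$.
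\end{lemma}
\begin{proof}
Take largest packings $\mathcal P$ in $\GG(y;K)$ and $\mathcal Q$ in $\GG(x;K+y)$. Let $\mathcal P_1$ consist of the $X\in\mathcal P$ with $x\in W_y(X)$, and let $\mathcal Q_1$ consist of the members of $\mathcal Q$ that have an anchor in $K$. Let $\mathcal P_2$ and $\mathcal Q_2$ be the rest.

Both $\mathcal P_1$ and $\mathcal Q_1$ lie in $\GG(x;K)$. The side of $x$ contains $y$ for members of $\mathcal P_1$, and not for members of $\mathcal Q_1$. By Lemma~\ref{lem:merge}, $\psi(x;K)\ge|\mathcal P_1|+|\mathcal Q_1|-2$.

Clearly $\mathcal P_2\subseteq\GG(y;K+x)$. A member $A$ of $\mathcal Q_2$ is a proper $x$--$y$ gate none of whose full components meets $K$, so it is also in $\GG(y;K+x)$. If $W_y(A)\subseteq W_y(B)$ for some $B\in\mathcal P_2$, then $A$ would have an anchor in $K$, either because $A=B$ or by Lemma~\ref{lem:nest}(a). So Lemma~\ref{lem:merge} gives $\psi(y;K+x)\ge|\mathcal Q_2|+|\mathcal P_2|-2$.

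Add the two inequalities. The reverse bound follows by exchanging $x$ and $y$.
\end{proof}

\subsection{Safe gates}

An edge between two vertices of $K$ can close a long cycle, and so create a new outermost gate for many vertices $y$ at once. To keep the count stable, we use only gates that are witnessed near $y$.

\begin{definition}
A \emph{$K$-piece} is a connected vertex set $Q$ with $Q\cap K=\emptyset$ and $|N(Q)|\le2$. A set $X$ is \emph{safe} for $(y;K)$ if there are a $K$-piece $Q\supseteq W_y(X)$ and a vertex $a$ such that $X$ is a proper $a$--$y$ gate of $G_Q$, and the component of $a$ in $G-X$ meets $K$. Let $\varphi(y;K)$ be the largest size of a packing of safe sets.
\end{definition}

\begin{lemma}\label{lem:safe}
Safe sets belong to $\GG(y;K)$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\psi(y;K)-1\le\varphi(y;K)\le\psi(y;K)$.
\item If $x\notin K+y$ and no $K$-piece contains both $x$ and $y$, then $\varphi(y;K+x)=\varphi(y;K)$.
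\item If $u,v\in K$, then $\varphi(y;K)$ is unchanged by inserting or deleting $uv$, and by straightening $(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a safe $X$, the components of $a$ and $y$ in $G-X$ are full, and only the first meets $K$. So $X\in\GG(y;K)$.

(a) Take a largest packing in $\GG(y;K)$, which we may assume is nonempty. Let $X_0$ be the member with the largest side $Q=W_y(X_0)$. Then $Q$ is a $K$-piece that includes $W_y(X)$ for every other member $X$. We show that $X$ is safe. Let $U$ be the component of an anchor of $X$ in $G-X$.

If $X=\{s\}$, then $s\in Q$, since $X_0\prec X$. Let $a$ be a neighbor of $s$ in $U$. If $X=\{s,t\}$, then by Lemma~\ref{lem:arc} some face has an arc through $U$, and this arc includes an $s$--$t$ path through $U$. Its ends are in $Q\cup X_0$. Suppose one of its edges does not touch $Q$. The maximal subpath that contains this edge and avoids $Q$ has two distinct ends in $X_0$. Then $X_0$ is cofacial with $X$, which is false. So the path lies in $G_Q$, and we let $a$ be one of its inner vertices.

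(b) A $K$-piece containing $y$ avoids $x$, so a set that is safe for $(y;K)$ is safe for $(y;K+x)$. Conversely, let $X$ be safe for $(y;K+x)$ by way of $Q$ and $a$, and let $A$ be the component of $a$ in $G-X$. The set $A\cup Q$ is connected, because $a\in Q\cup N(Q)$. Its neighbors are in $N(Q)$, because $N(A)=X\subseteq Q\cup N(Q)$. If $A$ avoided $K$, then $A\cup Q$ would be a $K$-piece containing $x$ and $y$. So $A$ meets $K$, and $X$ is safe for $(y;K)$.

(c) The edge $uv$ touches no $K$-piece, and a shortest path to $K$ in $G-X$ never uses it. So none of the operations changes which sets are safe. By Lemma~\ref{lem:nest} and Corollary~\ref{cor:local}, it remains to show that, for each safe $X$, the rotations in $W=W_y(X)$ are all kept or all reversed. This is clear for insertions and deletions. For a straightening, it suffices to show that no proper gate $S_i$ of the greedy chain meets $W$.

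Suppose $z\in S_i\cap W$. Some $u$--$v$ path meets $S_i$ only in $z$. Since $u,v\notin W$, every $u$--$v$ path through $z$ has a vertex of $X$ before $z$ and another after it. Hence $X=\{s,t\}$ with $s\in U(S_i)$ and $t\in W(S_i)$. Let $A$ be the component of an anchor of $X$ in $G-X$. An $s$--$t$ path through $A$ must meet $S_i$, so $S_i=\{z,z'\}$ with $z'\in A$.

A face containing $S_{i-1}\cup S_i$ thus touches $W$ and $A$, and so contains $t$ by Corollary~\ref{cor:between}. Every $u$--$v$ path meets $\{t,z'\}$, and some such path avoids $z'$. So $\{t\}$ or $\{t,z'\}$ is a $u$--$v$ gate. It is beyond $S_i$ and cofacial with $S_{i-1}$, although $S_i$ is a successor of $S_{i-1}$. This is a contradiction.
\end{proof}

\subsection{Averaging over all orders}

\begin{lemma}\label{lem:four}
Let $Q_1,\dots,Q_r$ be connected vertex sets with a common vertex $x$, and with at most two neighbors each. If each $Q_i$ has a vertex $y_i$ that is in no other $Q_j$, then $r\le4$.
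\end{lemma}
\begin{proof}
Let $\mu(z)$ be the number of sets $Q_i$ containing $z$. Walk from $y_i$ to $x$ along a path in $Q_i$. For $j\ne i$, let $z_{ij}$ be the first vertex of the walk in $N(Q_j)$. It comes before every vertex of $Q_j$ on the walk. So if we sort the indices $j\ne i$ by the position of $z_{ij}$, the $\ell$-th one has $\mu(z_{ij})\le\ell$. On the other hand, for fixed $j$ and $z\in N(Q_j)$, at most $\mu(z)$ indices $i$ have $z_{ij}=z$. Hence
\[
  r\Bigl(1+\frac12+\dots+\frac1{r-1}\Bigr)\;\le\;\sum_{i\ne j}\frac1{\mu(z_{ij})}\;\le\;\sum_j|N(Q_j)|\;\le\;2r .
\]
Since $1+\frac12+\frac13+\frac14>2$, we get $r\le4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
For an order $\pi=(x_1,\dots,x_n)$ of the vertices, let
\[
  \Phi_\pi(H)=\sum_{i=1}^n\varphi\bigl(x_i;\{x_1,\dots,x_{i-1}\}\bigr),
\]
and let $\Phi(H)$ be the average of $\Phi_\pi(H)$ over all orders. It is nonnegative, and is $0$ when there are no edges.

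Suppose we swap consecutive vertices $x,y$ of the order, and let $K$ be the set of vertices before them. Only their two terms change. By Lemmas~\ref{lem:exchange} and~\ref{lem:safe}(a), the sum changes by at most $6$. By Lemma~\ref{lem:safe}(b), it does not change at all unless some $K$-piece contains both $x$ and $y$.

Fix $u\ne v$ and take a uniformly random order. Let $y_1,\dots,y_{n-2}$ be the other vertices, in this order. Move $v$, and then $u$, to the front by swaps. At most two swaps are between $u$ and $v$. When $x\in\{u,v\}$ passes $y_i$, the sum can change only if some $\{y_1,\dots,y_{i-1}\}$-piece contains $x$ and $y_i$. Given the set $\{y_1,\dots,y_i\}$, each of its members is equally likely to be $y_i$, and by Lemma~\ref{lem:four} at most four of them have such a piece. So the probability of a change is at most $4/i$, and the expected total change is $\OO(\log n)$ in absolute value.

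In the new order, the term of $u$ is $0$, and the term of $v$ is within $1$ of $\kappa_H(u,v)$. Writing $\Phi_{uv}(H)$ for the expected sum of the other terms, we have shown that every plane graph $H$ satisfies
\[
  \Phi(H)=\kappa_H(u,v)+\Phi_{uv}(H)\pm\OO(\log n).
\]
By Lemma~\ref{lem:safe}(c), $\Phi_{uv}$ is unchanged by inserting or deleting $uv$ and by straightening $(u,v)$. If $uv$ is an edge of $H$, then in each of $H$ and $H-uv$ the vertices $u,v$ are cofacial or disconnected. So $\kappa\le1$ in both, which gives (a). After a straightening, $u$ and $v$ are cofacial, so $\kappa_{H'}(u,v)\le1$, which gives (b).
\end{proof}

\section{Conclusion}

We have reproved the amortized $\OO(\log^3 n)$ bound for fully-dynamic planarity testing from elementary facts about separators of size at most two. One logarithm is a harmonic sum over a random order. The other two come from Theorem~\ref{thm:box}, of which each operation on the planar graph uses amortized $\OO(\log n)$ calls. A faster structure for those calls would therefore improve Theorem~\ref{thm:planar} directly.

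\begin{thebibliography}{99}\small
\bibitem{BM08} J.~A. Bondy and U.~S.~R. Murty. \emph{Graph Theory}. Springer, 2008.
\bibitem{BF99} G.~S. Brodal and R.~Fagerberg. Dynamic representations of sparse graphs. WADS 1999.
\bibitem{DT96} G.~Di Battista and R.~Tamassia. On-line planarity testing. \emph{SIAM J. Comput.} 25(5), 1996.
\bibitem{EGIS96} D.~Eppstein, Z.~Galil, G.~F. Italiano and T.~H. Spencer. Separator based sparsification I: Planarity testing and minimum spanning trees. \emph{J. Comput. Syst. Sci.} 52(1), 1996.
\bibitem{Esc72} F.~Escalante. Schnittverb\"ande in Graphen. \emph{Abh. Math. Sem. Univ. Hamburg} 38, 1972.
\bibitem{GIS99} Z.~Galil, G.~F. Italiano and N.~Sarnak. Fully dynamic planarity testing with applications. \emph{J. ACM} 46(1), 1999.
\bibitem{HK99} M.~R. Henzinger and V.~King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. \emph{J. ACM} 46(4), 1999.
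\bibitem{HLT01} J.~Holm, K.~de Lichtenberg and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48(4), 2001.
\bibitem{HR17} J.~Holm and E.~Rotenberg. Dynamic planar embeddings of dynamic graphs. \emph{Theory Comput. Syst.} 61(4), 2017. arXiv:1704.00565.
\bibitem{HR20a} J.~Holm and E.~Rotenberg. Worst-case polylog incremental SPQR-trees: Embeddings, planarity, and triconnectivity. SODA 2020. arXiv:1910.09005.
\bibitem{HR20b} J.~Holm and E.~Rotenberg. Fully-dynamic planarity testing in polylogarithmic time. STOC 2020. arXiv:1911.03449.
\bibitem{HT74} J.~Hopcroft and R.~E. Tarjan. Efficient planarity testing. \emph{J. ACM} 21(4), 1974.
\bibitem{HSW25} G.~Hoppenworth, T.~Saranurak and B.~Wang. Near-optimal fault-tolerant strong connectivity preservers. arXiv:2510.02562, 2025.
\bibitem{LP94} J.~A. La Poutr\'e. Alpha-algorithms for incremental planarity testing. STOC 1994.
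\bibitem{PD04} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Lower bounds for dynamic connectivity. STOC 2004.
\bibitem{PW18} M.~Pilipczuk and M.~Wahlstr\"om. Directed multicut is W[1]-hard, even for four terminal pairs. \emph{ACM Trans. Comput. Theory} 10(3), 2018.
\bibitem{Sei93} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}. Springer, 1993.
\bibitem{SA96} R.~Seidel and C.~R. Aragon. Randomized search trees. \emph{Algorithmica} 16, 1996.
\bibitem{Iso26} Sensitivity oracles for isolating min-cuts and Steiner min-cuts beyond two edge updates. arXiv:2612.22792, 2026.
\end{thebibliography}

\end{document}
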